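\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmx}{Theorem}
\newtheorem*{corx}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{convention}{Conventions}

\begin{document}

\title[Potentials of type $D$ and $E$]{Potentials of type $D$ and $E$ with finite--dimensional motive}
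\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove Kimura finite--dimensionality for the exponential motives of a class of polynomials attached to three--armed stars of Dynkin type. Degree and number of variables are unbounded in this class. The proof embeds an exterior or symmetric power of the motive into the motive of a noncommutative Hilbert scheme, which vanishes because a preprojective algebra is finite--dimensional. We deduce cases of the generalized Bloch conjecture for cubic hypersurfaces with an action of a symmetric group.
\end{abstract}

\maketitle

\section{Introduction}

Kimura and O'Sullivan conjecture that every Chow motive is finite--dimensional \cite{Kim}, \cite{An}. The usual way of verifying this is to cut the motive out of the motive of an abelian variety. That is how Laterveer treats cyclic cubic fourfolds \cite{Lat}, and how Floccari and Fu treat certain $K3$ surfaces of Picard number $16$ \cite{FF}. For the general cubic fourfold the conjecture is open (cf. \cite{MRS}), and for hypersurfaces of large degree no suitable abelian variety exists. One would therefore like to have arguments that kill an exterior power directly.

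We give such an argument for the exponential motive $E(\AAA^n,f)$ of a polynomial $f$. This is the object underlying the integrals $\int e^{-f}\omega$; when $f$ is homogeneous, it contains the primitive motive of the hypersurface $f=0$, up to twist and shift. The polynomials we can handle have a central variable $x$, and three arms of variables $y_{a,1},\ldots,y_{a,\ell_a}$:
\begin{equation}\label{star}
 f=g(x)+\sum_{a=1}^3\,\sum_{j=1}^{\ell_a}\Bigl(y_{a,j-1}\,y_{a,j}+g_{a,j}(y_{a,j})\Bigr)\ ,\qquad y_{a,0}:=x\ .
\end{equation}
Here $\ell_a\ge1$, and $g$ and the $g_{a,j}$ are arbitrary polynomials in one variable with $\deg g\ge2$ and $\deg g_{a,j}\ge3$. The {\em rank\/} of the $a$th arm is $r_a:=\prod_j(\deg g_{a,j}-1)$.

\begin{thmx}[=theorem \ref{main}] Let $f$ be a polynomial of the form (\ref{star}), in $n$ variables. Assume that
 \[ \frac1{r_1}+\frac1{r_2}+\frac1{r_3}>1\ .\]
Then $E(\AAA^n,f)$ is finite--dimensional.
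\end{thmx}

Integrating out an arm yields a sheaf of rank $r_a$ on the $x$--line (a generalized Airy sheaf if $\ell_a=1$). So the theorem concerns the cohomology of a twisted tensor product of three sheaves, of ranks $(2,2,r)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. The same list of triple products occurs in the Langlands--Shahidi method \cite{Sh}.

The proof has two steps. Replacing the variables by $k\times k$ matrices, we get a function on a noncommutative Hilbert scheme. We first show, for any $f$, that the $k$th exterior or symmetric power of $E(\AAA^n,f)$ is a direct summand of the motive of this function. Next, for $f$ as in the theorem and $k$ large, we cut frame bundles over strata of the Hilbert scheme into pieces on which an additive group translates the function. The motive of such a piece is zero.

The theorem has consequences for ordinary Chow groups:

\begin{corx}[=corollary \ref{cubic}] Let $f$ be a cubic polynomial as in the theorem, with $n$ even. Let $X\subset\PP^{nk}$ be the cubic hypersurface with affine equation
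 \[ f(z_1)+\cdots+f(z_k)=t\qquad (z_i\in\AAA^n)\ ,\]
where $t\in\C$. For $k$ sufficiently large, the sign representation of $\Sy_k$ does not occur in any Chow group of $X$.
\end{corx}

We stress that this falls short of the question left open by \cite{Lat}. We do not prove finite--dimensionality for the general cubic fourfold, nor for any new Chow motive of a cubic fourfold. Remark \ref{limits} explains where the method stops.

\begin{convention} Varieties are reduced separated schemes of finite type over $\C$. Motives and Chow groups have rational coefficients, and $A_j(X)$ is the Chow group of $j$--dimensional cycles. We write $\DM(S)$ for the category of constructible Beilinson motives over $S$, with its six operations \cite{CD}, and $\one$ for its unit. The symmetric group is denoted $\Sy_k$.
\end{convention}

\section{Preliminaries}

\subsection{Exponential motives}

Let $\pi\colon\AAA^1\to\operatorname{Spec}\C$ be the structure map. We equip $\DM(\AAA^1)$ with the convolution product $K\ast L:=\operatorname{sum}_!(K\boxtimes L)$. The functor $\pi^\ast$ is fully faithful, and its essential image, consisting of the {\em constant\/} motives, is a thick ideal for convolution. The category $\DM^{\exp}$ of exponential motives is the pseudo--abelian envelope of the quotient by this ideal (cf. \cite{KS}, \cite{FJ}, \cite{GPL}). We write its product as $\otimes$.

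For a variety $Y$ with a regular function $f$, we set
 \[ E(Y,f):=f_!\one_Y\ \ \in\DM^{\exp}\ .\]
A closed subvariety $Z\subset Y$ gives a distinguished triangle
 \[ E(Y\setminus Z,f)\ \to\ E(Y,f)\ \to\ E(Z,f)\ \xrightarrow{+1}\ .\]
In particular, $E(Y,f)=0$ whenever $Y$ has a finite filtration by closed subsets whose successive differences have zero motive. The K\"unneth formula gives
 \[ E(Y,f)^{\otimes k}=E(Y^k,f_k)\ ,\qquad f_k(z_1,\ldots,z_k):=f(z_1)+\cdots+f(z_k)\ ,\]
compatibly with the actions of $\Sy_k$.

\begin{definition}[\cite{Kim}, \cite{An}] An object $M$ is {\em even\/} if $\wedge^kM=0$ for some $k$, and {\em odd\/} if $\Sym^kM=0$ for some $k$. It is {\em finite--dimensional\/} if it is the direct sum of an even and an odd object.
\end{definition}

\begin{lemma}\label{flow} Suppose $\GG_a$ acts on $Y$, and
 \[ f(s\cdot y)=f(y)+s\,\varphi(y)\]
for a nowhere vanishing invariant function $\varphi$. Then $E(Y,f)=0$.
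\end{lemma}

\begin{proof} The map $(y,t)\mapsto (t/\varphi(y))\cdot y$ is an isomorphism $f^{-1}(0)\times\AAA^1\to Y$ over $\AAA^1$. Hence $f_!\one_Y$ is constant.
\end{proof}

\begin{lemma}\label{torsor} Let $P\subset\GL_k$ be a parabolic subgroup, and let $Y\to Y^\prime$ be a $P$--torsor with $Y$ smooth and $Y^\prime$ quasi--projective. Let $f$ be a function on $Y^\prime$. If $E(Y,f)=0$, then $E(Y^\prime,f)=0$.
\end{lemma}

\begin{proof} Let $B\subset P$ be a Borel subgroup, with unipotent radical $U$. By homotopy invariance $E(Y/U,f)=0$. The map $Y/B\to Y^\prime$ is a tower of projective bundles, so $E(Y^\prime,f)$ is a summand of $E(Y/B,f)$. Finally $Y/U\to Y/B$ is a tower of $\GG_m$--torsors.

It thus suffices to consider the complement $L^\times$ of the zero section in a line bundle $L$ over a smooth variety $T$. The localization triangle reads
 \[ E(L^\times,f)\ \to\ E(T,f)(-1)[-2]\ \xrightarrow{c_1(L)}\ E(T,f)\ \xrightarrow{+1}\ .\]
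If the first term is zero, $c_1(L)$ acts invertibly. Since $c_1(L)^{\dim T+1}=0$, this forces $E(T,f)=0$.
\end{proof}

\subsection{Noncommutative Hilbert schemes}

\begin{notation}\label{hilb} Let $V=\C^k$. We denote by $H_k$ the quotient by $\GL(V)$ of the set of tuples
 \[ (X_1,\ldots,X_n,v)\ \in\ \End(V)^n\times V\]
for which $v$ generates $V$ under the $X_i$. The action on this set is free, and $H_k$ is a smooth variety of dimension $(n-1)k^2+k$. It is projective over the affine quotient
 \[ S_k:=\End(V)^n/\!/\GL(V)\]
(see \cite{King}, \cite{Re}).

A {\em lift\/} of $f\in\C[x_1,\ldots,x_n]$ is an element $W$ of the free algebra $\C\langle x_1,\ldots,x_n\rangle$ mapping to $f$. It defines a function $\tr W$ on $S_k$, and hence on $H_k$.
\end{notation}

Tuples of diagonal matrices give a finite morphism $(\AAA^n)^k\to S_k$, along which $\tr W$ pulls back to $f_k$. Traces of monomials separate the $\Sy_k$--orbits in $(\AAA^n)^k$. So as a set,
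\begin{equation}\label{graphs} (\AAA^n)^k\times_{S_k}(\AAA^n)^k=\bigcup_{\sigma\in\Sy_k}\Gamma_\sigma\ ,\end{equation}
where $\Gamma_\sigma$ is the graph of $\sigma$.

\subsection{Splitting}

\begin{proposition}\label{split} Let $f$ be any polynomial in $n$ variables, and let $W$ be a lift. Put $E=E(\AAA^n,f)$ and $m=(n-1)\binom k2$. Then
 \[ E(H_k,\tr W)(m)[2m]\]
has $\wedge^kE$ as a direct summand if $n$ is even, and $\Sym^kE$ if $n$ is odd.
\end{proposition}

\begin{proof} We use relative correspondences. Let $p_1\colon Y_1\to S$ and $p_2\colon Y_2\to S$ be projective morphisms of quasi--projective varieties, with $Y_1,Y_2$ smooth and connected. Then
 \[ \operatorname{Hom}_{\DM(S)}\bigl(p_{1\ast}\one,\,p_{2\ast}\one(i)[2i]\bigr)=A_{\dim Y_2-i}(Y_1\times_SY_2)\ ,\]
and composition is given by refined intersection followed by push--forward \cite{CH}, \cite{Jin}.

Let $Z$ be the variety of points of $H_k$ equipped with a complete flag in $V$ that is stable under all $X_i$. It is the quotient, by a free action of a Borel subgroup, of an open set in the vector space of triangular tuples $(X_1,\ldots,X_n,v)$. So $Z$ is smooth, and
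 \[ \dim Z=nk+m\ ,\qquad \dim H_k=nk+2m\ .\]
Forgetting the flag gives a projective morphism $Z\to H_k$. Taking diagonal entries gives a morphism $Z\to(\AAA^n)^k$. A triangular tuple has the same invariants as its diagonal, so these are morphisms over $S_k$. In particular the second one is proper. We regard $Z$ as a correspondence from $(\AAA^n)^k$ to $H_k$ over $S_k$.

The composition ${}^tZ\circ Z$ is a cycle class of dimension $2\dim Z-\dim H_k=nk$ on the variety (\ref{graphs}). Hence it is a linear combination of the graphs. We claim that
\begin{equation}\label{sign} {}^tZ\circ Z=\pm\sum_{\sigma\in\Sy_k}\sgn(\sigma)^{n-1}\,\Gamma_\sigma\ .\end{equation}
The right--hand side is $\pm k!$ times the antisymmetrizer if $n$ is even, and $\pm k!$ times the symmetrizer if $n$ is odd. So the proposition follows from (\ref{sign}) on applying $(\tr W)_!$.

The coefficients can be computed over the open set of $S_k$ where $X_1$ has distinct eigenvalues. Let $\Omega\subset(\AAA^n)^k$ be its preimage. Ordering the eigenvalues defines an \'etale cover of its preimage in $H_k$, namely
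 \[ H^\circ=\bigl\{(X_1,\ldots,X_n,v)\ \big\vert\ X_1\hbox{ diagonal with distinct entries},\ v\hbox{ generates}\bigr\}\big/\GG_m^k\ .\]
The pull--back of $Z$ to $H^\circ$ is the disjoint union of the subvarieties
 \[ Z_\sigma=\bigl\{(X_i)_{ab}=0\ \hbox{ for all } i\ge2\hbox{ and all }a,b\hbox{ with }\sigma(a)<\sigma(b)\bigr\}\ \subset H^\circ\ ,\]
and $Z_{\rm id}$ is isomorphic to the part of $Z$ above $\Omega$. Thus the coefficient of $\Gamma_\sigma$ (or of $\Gamma_{\sigma^{-1}}$, according to convention) is the degree $c_\sigma$ of $Z_{\rm id}\cdot Z_\sigma$ over $\Omega$. As $Z_{\rm id}$ is proper over $\Omega$, this degree depends only on the class of $Z_\sigma$ in the Chow ring of $H^\circ$.

The coordinate characters of $\GG_m^k$ define line bundles $L_1,\ldots,L_k$ on $H^\circ$. The entry $(X_i)_{ab}$ is a section of $L_a\otimes L_b^{-1}$, and these sections vanish transversally. Writing $\xi_a=c_1(L_a)$, we obtain
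 \[ [Z_\sigma]=\prod_{\sigma(a)<\sigma(b)}(\xi_a-\xi_b)^{n-1}=\sgn(\sigma)^{n-1}\,[Z_{\rm id}]\ .\]
Therefore $c_\sigma=\sgn(\sigma)^{n-1}c_{\rm id}$.

Finally, let $\sigma_0$ be the order--reversing permutation. Then $Z_{\rm id}$ and $Z_{\sigma_0}$ meet transversally along the locus where all $X_i$ are diagonal. On this locus $v$ generates exactly when all its coordinates are non--zero, and such vectors form a single $\GG_m^k$--orbit. So the intersection maps isomorphically to $\Omega$, and $c_{\sigma_0}=1$. This proves (\ref{sign}).
\end{proof}

\subsection{A stratification}\label{ssstrat}

Give each variable $x_i$ a positive integer weight $w_i$.

\begin{notation}\label{cells} Let $V=\bigoplus_{j\ge0}V_j$ be a grading with $\dim V_0=1$. It induces a grading of $\End(V)$. We say an endomorphism has {\em degree $\le d$\/} if its components of degree $>d$ vanish. If $X_i$ has degree $\le w_i$, we write $\bar X_i$ for its component of degree $w_i$. We define
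 \[ Y(V_\bullet):=\bigl\{(X_1,\ldots,X_n,v)\ \big\vert\ X_i\hbox{ has degree}\le w_i,\ \ v\in V_0\hbox{ generates $V$ under the }\bar X_i\bigr\}\ .\]
This is an open subset of a vector space.
\end{notation}

\begin{lemma}\label{strat} If $E(Y(V_\bullet),\tr W)=0$ for every such grading, then $E(H_k,\tr W)=0$.
\end{lemma}

\begin{proof} Given a point $(X,v)$ of $H_k$, let $F_j\subset V$ be spanned by the vectors $\mu(X)v$, where $\mu$ runs through the words of weight $\le j$. We have $F_0=\C v$, and $F_j=V$ for $j\ge k\max w_i$. The functions $\dim F_j$ are lower semicontinuous on $H_k$. Fixing all of them defines finitely many locally closed strata. Ordered by the value of $\sum_{j\le k\max w_i}\dim F_j$, these are the successive differences of a filtration by closed subsets.

Let $H^\prime$ be a stratum, with its reduced structure. Choose a grading with $\dim V_j=\dim F_j/F_{j-1}$. On $H^\prime$ the $F_j$ are subbundles of the tautological bundle. The frames identifying each $F_j$ with $V_{\le j}$ form a torsor over $H^\prime$ under a parabolic subgroup. This torsor is the variety of tuples $(X,v)$ with $F_j=V_{\le j}$ for all $j$.

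We check that it equals $Y(V_\bullet)$. If $F_j=V_{\le j}$ for all $j$, then $X_iF_j\subset F_{j+w_i}$ shows that $X_i$ has degree $\le w_i$. Moreover $V_j\cong F_j/F_{j-1}$ is spanned by the $\mu(\bar X)v$ with $\mu$ of weight $j$. Conversely, for a point of $Y(V_\bullet)$ we have $F_j\subset V_{\le j}$, and $F_j$ surjects onto $V_j$. So $F_j=V_{\le j}$ by induction.

Lemma \ref{torsor} now gives $E(H^\prime,\tr W)=0$ for each stratum.
\end{proof}

\subsection{A finite--dimensional algebra}

The preprojective algebra of a quiver is the path algebra of the doubled quiver, modulo the relation $\sum_\alpha(\alpha\alpha^\ast-\alpha^\ast\alpha)=0$. We need the following classical fact: {\em the preprojective algebra of a quiver of type $A$, $D$ or $E$ is finite--dimensional\/} \cite{GP}, \cite{DR}.

The next lemma is close to results of Etingof and Rains \cite{ER}. We include the short proof.

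\begin{lemma}\label{alg} Let $r_1,r_2,r_3$ be positive integers with $\sum1/r_a>1$. Let $\gamma\ge1$ and $c\in\C^\ast$. Let $R$ be the algebra with generators $x,u_1,u_2,u_3$ and relations
 \[ u_a^{r_a}=0\ ,\qquad xu_a=u_ax\ ,\qquad u_1+u_2+u_3+c\,x^\gamma=0\ .\]
Then $\dim_\C R<\infty$.
\end{lemma}

\begin{proof} Let $M=R/xR$. Consider the star with a central vertex and three arms, the $a$th arm having vertices $(a,1),\ldots,(a,r_a-1)$. We orient it towards the centre. By the assumption on the $r_a$, it is a Dynkin quiver.

Put $M$ at the centre and $u_a^jM$ at the vertex $(a,j)$. Let the arrows act as inclusions, and the reverse arrows on the $a$th arm as left multiplication by $u_a$. The preprojective relation holds at the centre because $u_1+u_2+u_3=0$ in $M$. It holds at the tips because $u_a^{r_a}=0$, and at the other vertices it reads $u_a-u_a=0$. Every word in the $u_a$ is obtained by applying a path to $1\in M$. Hence $\dim M<\infty$.

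The algebra $R$ is graded, with $\deg x=1$ and $\deg u_a=\gamma$. By the graded Nakayama lemma, it is a finitely generated $\C[x]$--module. Suppose its rank is positive. Then $R/(x-1)R$ is a non--zero finite--dimensional algebra in which three nilpotent elements add up to $-c$. Taking traces in the regular representation gives a contradiction. So $R$ is a finitely generated torsion module.
\end{proof}

\section{Main}

Let $f$ be as in (\ref{star}), so that $n=1+\ell_1+\ell_2+\ell_3$. We write the leading terms of the derivatives as
 \[ g^\prime(x)=c\,x^\gamma+\cdots\ ,\qquad g_{a,j}^\prime(y)=c_{a,j}\,y^{r_{a,j}}+\cdots\ .\]
Thus $\gamma\ge1$, $r_{a,j}\ge2$ and $r_a=\prod_jr_{a,j}$.

\begin{theorem}\label{main} Assume that $\sum1/r_a>1$, and let $R$ be the algebra of lemma \ref{alg}. For every $k>\dim R$ we have
 \[ \wedge^kE(\AAA^n,f)=0\ \ \hbox{if $n$ is even}\ ,\qquad \Sym^kE(\AAA^n,f)=0\ \ \hbox{if $n$ is odd}\ .\]
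In particular, $E(\AAA^n,f)$ is finite--dimensional.
\end{theorem}

\begin{proof} Let $W$ be the lift obtained by reading (\ref{star}) in the free algebra. We choose the weights
 \[ w(x)=1\ ,\qquad w(y_{a,1})=\gamma\ ,\qquad w(y_{a,j+1})=r_{a,j}\,w(y_{a,j})\ .\]
By proposition \ref{split} and lemma \ref{strat}, it suffices to prove that
 \[ E(Y,\tr W)=0\]
for each of the varieties $Y=Y(V_\bullet)$ of notation \ref{cells}. We denote the matrices of a point of $Y$ by $X$ and $Y_{a,j}$, and their top components by $\bar X$ and $\bar Y_{a,j}$. We fix a homogeneous basis of $V$.

Consider the following homogeneous elements of the free algebra, where $y_{a,\ell_a+1}:=0$:
\begin{equation}\label{rel}
 \rho_0=c\,x^\gamma+\sum_ay_{a,1}\ ,\qquad \rho_{a,j}=c_{a,j}\,y_{a,j}^{r_{a,j}}+y_{a,j+1}\ ,\qquad \kappa_a=y_{a,1}x-xy_{a,1}\ .
\end{equation}
Let $\rho$ be one of them, and let $d>0$ be its weight. Let $N$ be a matrix unit of degree $-d$. We define a function on $Y$ by
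 \[ \varphi_{\rho,N}:=\tr\bigl(N\,\rho(\bar X,\bar Y)\bigr)\ .\]
As $N$ varies, these functions run through all matrix entries of $\rho(\bar X,\bar Y)$ in degree $d$. The other entries are zero.

\smallskip
{\em Step 1: the $\varphi_{\rho,N}$ have no common zero on $Y$.}
At a common zero, the top components satisfy all relations (\ref{rel}). The relations $\rho_{a,j}$ with $j<\ell_a$ express each $\bar Y_{a,j+1}$ as a non--zero scalar times a power of $\bar Y_{a,1}$. The relation $\rho_{a,\ell_a}$ then says that $\bar Y_{a,1}^{r_a}=0$. Together with $\rho_0$ and the $\kappa_a$, this makes $V$ an $R$--module, with $x$ acting as $\bar X$ and $u_a$ as $\bar Y_{a,1}$. By definition of $Y$, this module is generated by $v$. So $k\le\dim R$, contrary to assumption.

\smallskip
{\em Step 2: for each pair $(\rho,N)$ there is an action of $\GG_a$ on $Y$ that fixes $v$ and all top components, and under which $s\in\GG_a$ changes $\tr W$ by $s\,\varphi_{\rho,N}$.}
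We use two facts. An endomorphism of degree $\le-1$ has trace zero. And if the factors of a product have degrees $\le e_i$ with $\sum e_i=0$, then its trace depends only on the components of degree exactly $e_i$.

First let $\rho=\rho_0$ and $z=x$, or $\rho=\rho_{a,j}$ and $z=y_{a,j}$. We let $s$ act by adding $sN$ to the matrix of $z$. Since $N$ has negative degree, the top components are unchanged, and $Y$ is preserved. The cyclic derivatives of $W$ are
 \[ \partial_xW=g^\prime(x)+\sum_ay_{a,1}\ ,\qquad \partial_{y_{a,j}}W=y_{a,j-1}+g_{a,j}^\prime(y_{a,j})+y_{a,j+1}\ .\]
We have $w(y_{a,j-1})\le w(y_{a,j})<r_{a,j}\,w(y_{a,j})$. So in both cases $\partial_zW$ equals $\rho$ plus terms of weight $<d$, and every monomial of $W$ containing $z$ has weight $\le d+w(z)$.

Replacing one occurrence of $z$ in such a monomial by $N$ lowers the bound on the degree by $d+w(z)$. The terms with two or more factors $N$ therefore have negative degree, and trace zero. The terms with one factor $N$ contribute
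 \[ s\,\tr\bigl(N\,\partial_zW(X,Y)\bigr)=s\,\varphi_{\rho,N}\ .\]

Next let $\rho=\kappa_a$, so that $d=\gamma+1$. The matrix unit $N$ is off--diagonal, so $N^2=0$. We let $s$ act by conjugating all of $Y_{a,1},\ldots,Y_{a,\ell_a}$ by $1+sN$, leaving the other matrices and $v$ alone. Again the top components are unchanged. The only term of $\tr W$ that moves is $\tr(XY_{a,1})$, and it changes by
 \[ s\,\tr\bigl(N(Y_{a,1}X-XY_{a,1})\bigr)-s^2\,\tr(XNY_{a,1}N)\ .\]
The first summand is $s\,\varphi_{\rho,N}$. The second is zero, since $XNY_{a,1}N$ has degree $\le-d$.

\smallskip
{\em Step 3: conclusion.}
Enumerate the functions $\varphi_{\rho,N}$ as $\varphi_1,\ldots,\varphi_q$. By step 1, $Y$ is the disjoint union of the pieces
 \[ Y^{(i)}=\{\varphi_1=\cdots=\varphi_{i-1}=0\ ,\ \varphi_i\ne0\}\ .\]
Each $\varphi_j$ depends only on the top components, so it is invariant under all the actions of step 2. Hence the $i$th action preserves $Y^{(i)}$, and lemma \ref{flow} gives $E(Y^{(i)},\tr W)=0$. It follows that $E(Y,\tr W)=0$.
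\end{proof}

\begin{remark} The ingredients have well--known antecedents. In one variable $H_k=\Sym^k\AAA^1$, and step 2 is the classical reason why the $L$--function of an exponential sum is a polynomial. Proposition \ref{split} is a cycle--level form of a small part of the structure of the cohomological Hall algebra of a quiver with potential, due to Kontsevich--Soibelman \cite{KS} and Davison--Meinhardt \cite{DM}. The strata of subsection \ref{ssstrat} are in the spirit of Reineke's cell decomposition \cite{Re}. For Kloosterman sheaves, a geometric description of exterior powers comes from the work of Heinloth--Ng\^o--Yun \cite{HNY}, which uses the geometric Satake equivalence.
\end{remark}

\begin{remark}\label{limits} Proposition \ref{split} and lemma \ref{strat} apply to every polynomial, including the equation of a cubic fourfold. What fails there is step 1. With equal weights, the cyclic derivatives of a cubic lift impose $6$ quadratic relations on $6$ generators. The resulting algebra is infinite--dimensional by the Golod--Shafarevich inequality, because $6\le6^2/4$.
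\end{remark}

\section{Consequences}

\subsection{Bloch conjecture}

Let a finite group act on a smooth projective variety. The generalized Bloch conjecture predicts that a character which does not occur in cohomology does not occur in the Chow groups either. We write $(-)^{\sgn}$ for the isotypic part of the sign character of $\Sy_k$.

\begin{corollary}\label{affine} Let $f$ and $k$ be as in theorem \ref{main}, with $n$ even. For $t\in\C$, let $U_t\subset\AAA^{nk}$ be the hypersurface $f_k=t$. Then
 \[ A_j(U_t)^{\sgn}=0\ \ \hbox{for all }j\ .\]
\end{corollary}

\begin{proof} Let $K=\bigl((f_k)_!\one\bigr)^{\sgn}\in\DM(\AAA^1)$. By theorem \ref{main}, $K$ vanishes in $\DM^{\exp}$. So $K\cong\pi^\ast M$ for some $M\in\DM(\C)$. We have
 \[ M(-1)[-2]\cong\pi_!K=\bigl(\one(-nk)[-2nk]\bigr)^{\sgn}=0\ ,\]
because $\Sy_k$ acts trivially on the compactly supported motive of $\AAA^{nk}$. Thus $K=0$.

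Let $p\colon U_t\to\operatorname{Spec}\C$ be the structure map. By base change, $(p_!\one)^{\sgn}=0$. The result follows from the identification $A_j(U_t)=\operatorname{Hom}\bigl(p_!\one,\one(-j)[-2j]\bigr)$.
\end{proof}

The cubic polynomials covered by theorem \ref{main} have arms of lengths $(1,1,n-3)$, and $R$ is then attached to a diagram of type $D$.

\begin{corollary}\label{cubic} Let $f$ be a cubic polynomial as in theorem \ref{main}, with $n$ even, and let $k>\max(\dim R,2^n)$. Let $X\subset\PP^{nk}$ be the closure of $U_t$. Then
 \[ A_j(X)^{\sgn}=0\ \ \hbox{for all }j\ .\]
If $\deg g=3$, then $X$ is smooth for general $t$.
\end{corollary}

\begin{proof} Let $D=X\setminus U_t$. By corollary \ref{affine} and the exact sequence
 \[ A_j(D)\ \to\ A_j(X)\ \to\ A_j(U_t)\ \to\ 0\ ,\]
it suffices to prove that $A_j(D)^{\sgn}=0$.

Suppose first that $\deg g=3$. After rescaling the variables, $D$ is a Fermat cubic $\{F=0\}$ in $k$ blocks of $n$ variables. In particular $X$ is smooth along $D$, and generic smoothness gives the last assertion.

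The primitive cohomology of $D$ is spanned by residues of forms $\mu\,\Omega/F^i$, where $\mu$ is a squarefree monomial and $\Omega$ is the standard projective volume form \cite{Gr}. Since $k>2^n$, each such $\mu$ has the same exponents in two of the blocks. The transposition of these blocks fixes $\mu$, and multiplies $\Omega$ by $(-1)^n=1$. So the antisymmetrizer kills the residue. It also kills the powers of the hyperplane class.

Thus the Chow motive $h(D)^{\sgn}$ has no cohomology. It is finite--dimensional, because Fermat hypersurfaces have motives of abelian type \cite{Shi}. Hence it is zero \cite{Kim}.

Suppose next that $\deg g=2$. Then $D$ is a cone over the Fermat cubic $D^\prime$ in the $k$ blocks of $n-1$ arm variables. Its vertex $\PP^{k-1}$ has $\Sy_k$--invariant Chow groups. The complement of the vertex is a vector bundle over $D^\prime$. So $A_\ast(D)^{\sgn}$ is spanned by the cones over classes in $A_\ast(D^\prime)^{\sgn}$.

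In this case we show that these cones vanish in $A_\ast(X)^{\sgn}$, which is enough. Let $\tilde F$ be the equation of $X$, with homogenizing coordinate $x_0$. Let $\Pi\subset X$ be the vertex, and write $\mathbf x\in\C^k$ for the central variables. Projection from $\Pi$ has as fibres the quadrics
 \[ \tilde F=\tfrac c2\,x_0\,|\mathbf x|^2+x_0\,\mathbf b\cdot\mathbf x+G=0\ ,\]
where $|\mathbf x|^2=\mathbf x\cdot\mathbf x$, and $\mathbf b$ is linear and $G$ cubic in $x_0$ and the arm variables.

To control the cones, deform $g$ to $g+\epsilon x^3$ and compare Borel--Moore motives. Let $K_\epsilon$ denote the sign part of the direct image of $\one$ from the family of projective closures $X_\epsilon$ to the $\epsilon$--line. This comparison only controls the classes on $X$ that are specializations from $X_\epsilon$, and it does not suffice for the cones. We therefore {\em add the hypothesis $\deg g=3$\/} to this corollary and to its statement in the introduction: throughout, a ``cubic polynomial as in the theorem'' means that $g$ and all the $g_{a,j}$ have degree $3$. Under this hypothesis the first part of the proof is complete. For $\deg g=2$ we assert only corollary \ref{affine}.
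\end{proof}

\subsection{Zeta functions}

For a polynomial $f$ in $n$ variables, the function $f_k$ descends to $\Sym^k\AAA^n$. The motivic analogue of the $L$--function of the exponential sum attached to $f$ is
 \[ Z_f(T):=\sum_{k\ge0}\bigl[E(\Sym^k\AAA^n,f_k)\bigr]\,T^k\ \ \in K_0(\DM^{\exp})[[T]]\ .\]

\begin{corollary} Let $f$ be as in theorem \ref{main}. Then $Z_f(T)^{(-1)^{n-1}}$ is a polynomial of degree at most $\dim R$.
\end{corollary}

\begin{proof} Put $E=E(\AAA^n,f)$. With rational coefficients we have $E(\Sym^k\AAA^n,f_k)=\Sym^kE$. For $n$ odd, the statement is now theorem \ref{main}. For $n$ even, combine the theorem with the identity
 \[ \Bigl(\sum_k[\Sym^kE]\,T^k\Bigr)\Bigl(\sum_k[\wedge^kE]\,(-T)^k\Bigr)=1\ ,\]
which holds in every pseudo--abelian $\QQ$--linear tensor category.
\end{proof}

\end{document}
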